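# Inscribability of polytopes with few facets or few vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $d$-polytope with at most $d+3$ facets, or with at most $d+3$ vertices, is both inscribable and circumscribable. In fact, a projective transformation suffices for every realization. This settles Steiner's problem for these polytopes. It also shows that, for all $d\ge3$, a smallest non-inscribable $d$-polytope has exactly $d+4$ facets.

For few facets, we view the polytope as a section of the type cone of a polygon. The circumscribed quadric then comes from the equality case of the planar Rogers–Shephard inequality. For few vertices, we choose the projective transformation near the boundary of such a type cone and apply a separation argument.

## Introduction

A polytope is *inscribable* if some combinatorially equivalent polytope has all its vertices on a sphere. It is *circumscribable* if some combinatorially equivalent polytope has all its facets tangent to a sphere. Polarity exchanges the two properties. J. Steiner asked in 1832 whether all $3$-polytopes have them [Ste32], and E. Steinitz found the first counterexamples [Ste28]. The inscribable $3$-polytopes were characterized by C. Hodgson, I. Rivin and W. Smith [HRS92].

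No such characterization is available in higher dimension, where K. Adiprasito, A. Padrol and L. Theran proved universality theorems for inscribed realizations [APT15]. Results are known for particular families. These include stacked polytopes, by B. Gonska and G. M. Ziegler [GZ13], many neighborly polytopes, by B. Gonska and A. Padrol [GP16], and enumerated lists of small simplicial polytopes, by M. Firsching [Fir17]. See [PZ16] for a survey.

This paper concerns polytopes with few facets or few vertices. Those with $d+2$ facets or vertices are iterated pyramids over products or sums of two simplices, and are easy to inscribe. On the negative side, H. Chen and A. Padrol showed that for $d\ge4$ the cyclic polytope $C_d(n)$ is not circumscribable when $n$ is large [CP17]. J. Doolittle, J.-P. Labbé, C. Lange, R. Sinn, J. Spreer and G. M. Ziegler extended this to all $n\ge d+4$, and proved that $C_4(7)$ is circumscribable [DLL+20].

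The intermediate case of $d+3$ vertices contains exponentially many combinatorial types. It was left open in [DLL+20] even for cyclic polytopes (Question 6.2 there). The authors propose Gale duality as a line of attack, and note that a negative answer would contradict a conjecture of B. Grünbaum [Grü03]. We show that there is no counterexample among polytopes of this size, of any combinatorial type, on either side of the polarity.

**Main theorem.** *Let $P$ be a $d$-polytope with at most $d+3$ facets or at most $d+3$ vertices. Then $P$ is projectively equivalent to a polytope inscribed in a sphere, and also to a polytope circumscribed about a sphere.*

The theorem applies to:

- **all combinatorial types**, with no assumption of simplicity or simpliciality;
- **all realizations**, so that it extends to every dimension the fact that the vertices of a convex pentagon lie on a conic.

Both halves of the proof use the cone of nonnegative dependences of a planar vector configuration. This is the cone of edge lengths of convex polygons with prescribed normals, a closed type cone in the sense of P. McMullen [McM73].

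- For **few facets**, this cone is the cone over $P$. The link between type cones of polygons and polytopes with $d+3$ facets appears in the work of F. Castillo, J. Doolittle, B. Goeckner, M. Ross and L. Ying [CDG+22]. The vertices of $P$ become triangles and segments. C. Bavard and É. Ghys used the area as a Lorentzian form on such cones [BG92], but the area does not vanish on triangles. We use instead the form $6\operatorname{area}(Z)-\operatorname{area}(Z-Z)$, which does.
- For **few vertices**, this cone parametrizes the choices of a hyperplane at infinity. We choose a polygon in which every second edge is very short, and show that the corresponding projective image of $P$ is inscribed in an ellipsoid.

## Overview of the results and of their dependencies

*Reductions* (Section 1). It is enough to find a quadratic form that vanishes on the rays of the cone over $P$ and is negative definite on a suitable hyperplane. We may also assume that $P$ is not a pyramid and has exactly $d+3$ facets or vertices.

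*Few facets* (Section 2). Theorem 2.4 states that a $d$-polytope with at most $d+3$ facets is projectively equivalent to an inscribed polytope.

*Few vertices* (Section 3). Theorem 3.1 states the same for at most $d+3$ vertices. Its proof uses Theorem 2.4 only for pentagons. The main theorem follows from these two results by polarity (Lemma 1.2).

*Optimality* (Section 4). The main theorem fails with $d+4$ facets, and also with $d+4$ vertices. For facets, even its combinatorial version fails. We do not decide whether all combinatorial types with $d+4$ vertices are inscribable.

# Part I. Few facets

## 1. Cones and circumscribed ellipsoids

### 1.1. Polytopes and cones

We refer to [Grü03] for background on polytopes. All polytopes have dimension at least $1$. The *cone over* a $d$-polytope $P\subset\mathbb R^d$ is
$$C(P):=\mathbb R_{\ge0}\,(P\times\{1\})\subset\mathbb R^{d+1}.$$
Its rays correspond to the vertices of $P$. Two polytopes are *projectively equivalent* if their cones are linearly isomorphic. They are then combinatorially equivalent.

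We call $P$ *projectively inscribable* if it is projectively equivalent to a polytope with all its vertices on a sphere. *Projectively circumscribable* polytopes are defined in the same way.

**Lemma 1.1.** *Let $t$ be a linear form that is positive on $C(P)\smallsetminus\{0\}$. Suppose that a quadratic form $q$ vanishes on the rays of $C(P)$ and is negative definite on $\ker t$. Then the vertices of $C(P)\cap\{t=1\}$ lie on an ellipsoid, and $P$ is projectively inscribable.*

*Proof.* On the affine hyperplane $\{t=1\}$, the function $-q$ is a polynomial of degree two with positive definite quadratic part. Its zero set contains all vertices of the section, hence at least two points, so it is an ellipsoid. An affine map sends this ellipsoid to a sphere. The section is projectively equivalent to $P$. ∎

### 1.2. Faces, pyramids and polars

**Lemma 1.2.** *Let $P$ be projectively inscribable. Then the faces of $P$ and the pyramids over $P$ are projectively inscribable, and the polars of $P$ are projectively circumscribable.*

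*Proof.* The cones over these polytopes are respectively the faces of $C(P)$, the product $C(P)\times\mathbb R_{\ge0}$, and the dual cone of $C(P)$. We may therefore assume that $P$ is inscribed in the unit sphere.

A face is inscribed in a sphere of its affine hull. For a pyramid, view the unit sphere as an equator and place the apex at a pole. For the polar, first apply a projective transformation that preserves the unit ball and sends an interior point of $P$ to the center. The polar with respect to the center then has all its facets tangent to the sphere. ∎

**Lemma 1.3.** *Assume that, for every $d$, all $d$-polytopes with exactly $d+3$ facets that are not pyramids are projectively inscribable. Then so are all $d$-polytopes with at most $d+3$ facets. The same holds with vertices in place of facets.*

*Proof.* Taking the join with a quadrilateral adds $3$ to the dimension, and $4$ to the numbers of facets and of vertices. So a polytope with at most $d+3$ facets is a face of a polytope whose number of facets exceeds its dimension by exactly $3$.

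Passing from a pyramid to its base preserves this excess. The larger polytope is thus an iterated pyramid over a polytope covered by the assumption, and Lemma 1.2 applies. The argument for vertices is identical. ∎

## 2. Type cones of polygons and difference bodies

### 2.1. Type cones of polygons

Fix unit vectors $g_j=(\cos\theta_j,\sin\theta_j)$ for $j\in[N]:=\{1,\dots,N\}$. Repetitions are allowed. Set
$$K:=\Big\{z\in\mathbb R^N \;\Big|\; \sum_j z_jg_j=0\Big\}
\qquad\text{and}\qquad K_+:=K\cap\mathbb R^N_{\ge0}.$$

For $z\in K_+$, rotate the vectors $z_jg_j$ by a quarter turn and concatenate them in angular order. They bound a convex polygon $Z(z)$, defined up to translation, which may be a segment or a point. Its edge with outer normal $u$ has length $\sum_{g_j=u}z_j$. Edge lengths add under Minkowski sums.

When the $g_j$ are distinct and positively span $\mathbb R^2$, the cone $K_+$ is the closed type cone, modulo translations, of the planar fan with rays $g_j$.

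**Lemma 2.1.** *If $z$ spans a ray of $K_+$, then the vectors $g_j$ with $z_j>0$ are pairwise distinct, and $Z(z)$ is a segment or a triangle.*

*Proof.* Let $S$ be the support of $z$. If $y\in K$ is supported in $S$, then $z\pm\varepsilon y\in K_+$ for small $\varepsilon>0$, so $y$ is proportional to $z$. Thus the family $(g_j)_{j\in S}$ has a unique dependence up to scaling, and its coefficients are all positive. The family therefore consists of two opposite vectors or of three pairwise independent vectors. ∎

### 2.2. A quadratic form vanishing on triangles

For $z\in K$ and $k\in\mathbb Z$, define
$$c_k(z):=\sum_{j}z_je^{-ik\theta_j}.$$
We have $c_{-k}=\overline{c_k}$, and $c_{\pm1}=0$ on $K$. For $z\in K_+$, the number $c_0(z)$ is the perimeter of $Z(z)$. The following formula goes back to A. Hurwitz [Hur02]. We include the proof for polygons.

**Lemma 2.2.** *For $z\in K_+$,*
$$4\pi\operatorname{area}Z(z)=c_0(z)^2-2\sum_{k\ge2}\frac{|c_k(z)|^2}{k^2-1}.$$

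*Proof.* Let $h(\theta)=\max_{x\in Z(z)}\langle x,(\cos\theta,\sin\theta)\rangle$ be the support function, with Fourier coefficients $\hat h_k=\frac1{2\pi}\int_0^{2\pi}h(\theta)e^{-ik\theta}\,d\theta$.

Between consecutive edge normals we have $h+h''=0$. At an edge normal, $h'$ jumps by the length of the edge. Hence $h+h''=\sum_jz_j\delta_{\theta_j}$ as distributions, which gives
$$(1-k^2)\,\hat h_k=\frac{c_k(z)}{2\pi}.$$
In particular, the Fourier series of $h$ converges absolutely. Since $c_{\pm1}(z)=0$, we obtain
$$\operatorname{area}Z(z)=\frac12\sum_jz_jh(\theta_j)=\frac12\sum_{k\in\mathbb Z}\hat h_k\,\overline{c_k(z)}=\frac1{4\pi}\sum_{k\ne\pm1}\frac{|c_k(z)|^2}{1-k^2}.\qquad∎$$

The *difference body* of a planar convex body $Z$ is the Minkowski sum $Z-Z:=Z+(-Z)$. The planar Rogers–Shephard inequality [RS57] bounds its area by $6\operatorname{area}Z$. We only need the elementary fact that equality holds for triangles and segments. The difference body of a triangle is a hexagon made of six triangles of the same area, and that of a segment is a segment.

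Define a quadratic form on $K$ by
$$q(z):=c_0(z)^2-\sum_{k\ge2}w_k\,|c_k(z)|^2,
\qquad
w_k:=\begin{cases}2/(k^2-1)&\text{for $k$ even,}\\ 6/(k^2-1)&\text{for $k$ odd.}\end{cases}$$
The series converges because $|c_k(z)|\le\sum_j|z_j|$.

**Proposition 2.3.** *The form $q$ has the following properties.*

1. *For $z\in K_+$ and $Z=Z(z)$, we have $q(z)=2\pi\big(6\operatorname{area}Z-\operatorname{area}(Z-Z)\big)$.*
2. *It vanishes on all rays of $K_+$.*
3. *It is negative semidefinite on $H:=\{z\in K\mid c_0(z)=0\}$. Its zero set in $H$ is*
$$H_0:=\Big\{z\in\mathbb R^N\;\Big|\;\sum_{g_j=u}z_j=0\text{ for every unit vector }u\Big\}.$$

*Proof.* (1) The polygon $Z-Z$ is obtained from the $2N$ normals $g_j$ and $-g_j$, each taken with length $z_j$. Its coefficients are therefore $(1+(-1)^k)\,c_k(z)$. Lemma 2.2 gives
$$4\pi\operatorname{area}(Z-Z)=4c_0(z)^2-8\sum_{\substack{k\ge2\\k\text{ even}}}\frac{|c_k(z)|^2}{k^2-1}.$$
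Subtracting this from six times the formula of Lemma 2.2 leaves $2q(z)$ on the right-hand side.

(2) This follows from (1) and Lemma 2.1.

(3) All the weights $w_k$ are positive. So $q(z)\le0$ for $z\in H$, with equality exactly when $c_k(z)=0$ for all $k\in\mathbb Z$. This means that the measure $\sum_jz_j\delta_{\theta_j}$ is zero, that is, $z\in H_0$. ∎

When the $g_j$ are distinct, this says that the triangles and segments of perimeter $1$ lie on the ellipsoid $\sum_{k\ge2}w_k|c_k|^2=1$.

### 2.3. Application to polytopes with few facets

**Theorem 2.4.** *Every $d$-polytope with at most $d+3$ facets is projectively inscribable.*

*Proof.* By Lemma 1.3, we may assume that $P$ has exactly $N=d+3$ facets and is not a pyramid.

We use the standard description of a polytope as a section of an orthant (see for instance [PPPP23, Sect. 1]). The $N$ linear forms defining the facets of $C(P)$ embed $\mathbb R^{d+1}$ in $\mathbb R^N$. The image is a subspace $K$ of codimension $2$, and $C(P)$ is identified with $K\cap\mathbb R^N_{\ge0}$. Write $K=\{z\mid\sum_jz_jg_j=0\}$ with $g_j\in\mathbb R^2$.

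If some $g_j$ were zero, then $K$ would contain the $j$th coordinate axis. The cone would split off a factor $\mathbb R_{\ge0}$, and $P$ would be a pyramid. After rescaling the facet forms by positive numbers, we may thus assume that all $g_j$ are unit vectors. We are now in the setting of Section 2.1, with $C(P)=K_+$.

To deal with repeated vectors, set
$$s(z):=\sum_{\substack{j<l\\ g_j=g_l}}z_jz_l.$$
By Lemma 2.1, the form $s$ vanishes on the rays of $K_+$. On $H_0$ we have $s(z)=-\frac12\sum_jz_j^2$, so $s$ is negative definite there.

We claim that $q+\varepsilon s$ is negative definite on $H$ for all small $\varepsilon>0$. Let $z$ be a unit vector of $H$.

- If $s(z)<0$, then $q(z)+\varepsilon s(z)<0$ for every $\varepsilon>0$.
- The unit vectors of $H$ with $s(z)\ge0$ form a compact set disjoint from $H_0$. By Proposition 2.3(3), $q$ is bounded above on this set by a negative constant. Hence $q+\varepsilon s<0$ on it for small $\varepsilon$.

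This proves the claim. By Proposition 2.3(2), the form $q+\varepsilon s$ vanishes on the rays of $K_+$. Finally, $c_0(z)=\sum_jz_j$ is positive on $K_+\smallsetminus\{0\}$. Lemma 1.1 applies with $t=c_0$. ∎

**Example 2.5.** Let $g_1,\dots,g_6$ be the edge normals of a regular hexagon. The rays of $K_+$ are given by three unit segments $S_1,S_2,S_3$ and two equilateral triangles $T,-T$ of side $1$. Up to translation, $T+(-T)=S_1+S_2+S_3$, so $P$ is a triangular bipyramid. For $Z=aT+b(-T)+x_1S_1+x_2S_2+x_3S_3$, one finds
$$6\operatorname{area}Z-\operatorname{area}(Z-Z)=\sqrt3\,\big(3ab+(a+b)(x_1+x_2+x_3)+x_1x_2+x_1x_3+x_2x_3\big).$$
No square term appears, so the quadric passes through the five vertices.

**Example 2.6.** Let $g_1=g_2$, $g_3=g_4$ and $g_5=g_6$ be the edge normals of an equilateral triangle. Then $K$ is given by $z_1+z_2=z_3+z_4=z_5+z_6$, and $P$ is a cube. Every nonzero $z\in K_+$ gives a triangle, so $q=0$. Here the correction $s=z_1z_2+z_3z_4+z_5z_6$ is needed, and it defines the usual circumsphere.

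# Part II. Few vertices and optimality

## 3. Fitting an ellipsoid after a projective transformation

### 3.1. Setting

Let $P$ be a $d$-polytope with $N=d+1+r$ vertices, and let $p_1,\dots,p_N$ span the rays of $C(P)$. Identify a linear form $f$ on $\mathbb R^{d+1}$ with the vector $(f(p_1),\dots,f(p_N))$. These vectors form a subspace of codimension $r$, which we write as
$$K=\Big\{z\in\mathbb R^N\;\Big|\;\sum_jz_jg_j=0\Big\}.$$
The vectors $g_1,\dots,g_N$ span $\mathbb R^r$ and form a *Gale transform* of $P$. The linear dependences among the $p_j$ are the elements of $K^\perp$. These are the vectors $(\lambda(g_j))_{j\in[N]}$, where $\lambda$ is a linear form on $\mathbb R^r$.

We use two standard facts.

- **(G1)** Every $\lambda\ne0$ is negative on at least two of the $g_j$. Indeed, a nonzero dependence without negative coefficients is impossible because $C(P)$ is pointed. One with a single negative coefficient would express some $p_j$ as a nonnegative combination of the others.
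- **(G2)** If $g_j=0$, then $P$ is a pyramid. Indeed, some linear form then vanishes on all generators except $p_j$.

Each $t\in K$ with positive coordinates defines a polytope $P_t:=C(P)\cap\{t=1\}$, which is projectively equivalent to $P$.

### 3.2. Statement of the theorem

**Theorem 3.1.** *Every $d$-polytope with at most $d+3$ vertices is projectively inscribable.*

The proof relies on the following criterion, which holds for every $r$. It is a variant of the semidefinite duality for ellipsoid fitting studied by J. Saunderson, V. Chandrasekaran, P. Parrilo and A. Willsky [SCPW12].

**Proposition 3.2.** *Let $t\in K$ have positive coordinates. Assume that for every linear form $\lambda\ne0$ on $\mathbb R^r$, the quadratic form*
$$D_{\lambda,t}(z):=\sum_j\frac{\lambda(g_j)}{t_j}\,z_j^2$$
*takes a negative value on $K$. Then the vertices of $P_t$ lie on an ellipsoid.*

*Proof.* Consider the convex set
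$$\mathcal S:=\big\{(b(p_1),\dots,b(p_N))\;\big|\;b\text{ a positive definite quadratic form on }\mathbb R^{d+1}\big\}.$$
Suppose that $(t_1^2,\dots,t_N^2)\notin\mathcal S$. By separation, there is a nonzero $\delta\in\mathbb R^N$ such that
$$\sum_j\delta_j\,b(p_j)\ge\sum_j\delta_jt_j^2\qquad\text{for all positive definite }b.$$
Scaling $b$ towards $0$ shows that the right-hand side is at most $0$. Scaling $b$ towards infinity shows that the left-hand side is at least $0$. By continuity, the latter remains true when $b$ is the square of a linear form.

Hence $D(z):=\sum_j\delta_jz_j^2$ is positive semidefinite on $K$, and $D(t)=0$. A zero of a semidefinite form lies in its radical, so $\sum_j\delta_jt_jz_j=0$ for all $z\in K$. Thus $\delta_jt_j=\lambda(g_j)$ for some $\lambda\ne0$. Then $D=D_{\lambda,t}$, which contradicts the assumption.

So there is a positive definite $b$ with $b(p_j)=t_j^2$ for all $j$. Viewing $t$ as a linear form on $\mathbb R^{d+1}$, apply Lemma 1.1 to $q=t^2-b$. ∎

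### 3.3. Proof of Theorem 3.1

By Lemma 1.3, we may assume that $r=2$ and that $P$ is not a pyramid. If $N=5$, then $P$ is a pentagon and Theorem 2.4 applies. From now on, let $N\ge6$.

By (G2), all the vectors $g_j\in\mathbb R^2$ are nonzero. Label them so that their arguments form a nondecreasing sequence $(\theta_j)$, extended to all integers by $\theta_{j+N}=\theta_j+2\pi$. We have
$$\theta_{j+1}-\theta_{j-1}<\pi\qquad\text{for all }j.\tag{1}$$
Otherwise some open half-plane would contain none of the vectors except possibly $g_j$, contrary to (G1).

Moreover, $\sum_{j=1}^N(\theta_{j+2}-\theta_{j-1})=6\pi\le N\pi$. After a cyclic relabeling, we may therefore assume that
$$\theta_{N+2}-\theta_{N-1}\le\pi.\tag{2}$$
Below, the words *odd* and *even* refer to indices in $[N]$.

**Lemma 3.3.** *There is $t^0\in K$ with $t^0_j>0$ for odd $j$ and $t^0_j=0$ for even $j$. For each even $m$, there is $z^m\in K$ with $z^m_m=1$ and $z^m_j=0$ for all other even $j$.*

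*Proof.* No two even indices are cyclically consecutive. By (1), all angular gaps between consecutive vectors of odd index are smaller than $\pi$. These vectors therefore positively span $\mathbb R^2$. A dependence among them with positive coefficients gives $t^0$. Writing $-g_m$ as a combination of them gives $z^m$. ∎

**Lemma 3.4.** *There is $\eta>0$ with the following property. Let $\|\lambda\|=1$, let $t\in K$ have positive coordinates, and suppose that $D_{\lambda,t}$ is positive semidefinite on $K$. Then $\lambda(g_m)\le-\eta$ for some even $m$.*

*Proof.* The second smallest of the numbers $\lambda(g_1),\dots,\lambda(g_N)$ depends continuously on $\lambda$, and it is negative by (G1). By compactness, it is at most some constant $-\eta<0$ on the circle $\|\lambda\|=1$.

Now take $\lambda$ and $t$ as in the statement. Choose distinct indices $a,b$ with $\lambda(g_a)\le-\eta$ and $\lambda(g_b)\le-\eta$.

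We first show that $\lambda(g_c)>0$ for every other index $c$. Suppose that $\lambda(g_c)\le0$. Three vectors in the plane are dependent, so there is a nonzero $z\in K$ supported in $\{a,b,c\}$. The inequality $D_{\lambda,t}(z)\ge0$ forces $z_a=z_b=0$. Then $g_c=0$, a contradiction.

So the closed half-plane $\{\lambda\le0\}$ contains $g_j$ exactly for $j\in\{a,b\}$. In particular, $a$ and $b$ are cyclically consecutive.

If $\{a,b\}=\{N,1\}$, this half-plane gives a closed interval of arguments of length $\pi$ that contains $\theta_N$ but neither $\theta_{N-1}$ nor $\theta_{N+2}$. This contradicts (2). Hence $\{a,b\}=\{j,j+1\}$ for some $1\le j<N$, and one of these two indices is even. ∎

*Proof of Theorem 3.1.* Fix $t^1\in K$ with positive coordinates, and put $t:=t^0+\varepsilon t^1$. Choose $\varepsilon>0$ so small that
$$\frac{\eta}{\varepsilon\,t^1_m}>\sum_{j\text{ odd}}\frac{\|g_j\|}{t^0_j}\,(z^m_j)^2\qquad\text{for all even }m.$$

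Suppose that $D_{\lambda,t}$ is positive semidefinite on $K$ for some $\lambda$ of norm $1$. Let $m$ be the even index given by Lemma 3.4. Since $t_m=\varepsilon t^1_m$, and $t_j\ge t^0_j$ for odd $j$, we get
$$D_{\lambda,t}(z^m)\le-\frac{\eta}{\varepsilon\,t^1_m}+\sum_{j\text{ odd}}\frac{\|g_j\|}{t^0_j}\,(z^m_j)^2<0.$$
This is a contradiction. By Proposition 3.2, the vertices of $P_t$ lie on an ellipsoid, so $P$ is projectively inscribable. ∎

*Proof of the main theorem.* Polarity exchanges the numbers of vertices and of facets. By Theorems 2.4 and 3.1, both $P$ and its polar are projectively inscribable. Applying Lemma 1.2 to the polar shows that $P$ is projectively circumscribable. ∎

## 4. Optimality

**Example 4.1.** Take a convex hexagon whose vertices do not lie on a conic. It is not projectively inscribable. For $d\ge2$, the $(d-2)$-fold pyramid over it has $d+4$ vertices and $d+4$ facets. By Lemma 1.2, it is not projectively inscribable either. So the bounds in Theorems 2.4 and 3.1 are both best possible.

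The next example is classical. We recall the argument.

**Example 4.2.** A cube with one vertex truncated has seven facets and is not inscribable.

Let $o$ be the vertex opposite to the truncated one, and let $a_1,a_2,a_3$ be its neighbors. For $\{i,j,k\}=\{1,2,3\}$, let $b_k$ be the fourth vertex of the quadrilateral containing $o,a_i,a_j$, and let $c_k$ be the third neighbor of $b_k$. The pentagonal facet $F_k$ has vertices $a_k,b_i,c_i,c_j,b_j$. The facets $F_i$ and $F_j$ share the edge $b_kc_k$.

Suppose that a realization is inscribed, and project stereographically from $o$. Then $a_1a_2a_3$ becomes a triangle, and $b_k$ lies on the line $a_ia_j$. By Miquel's theorem, the three circles through $a_k,b_i,b_j$ have a common point $M$.

These circles are the images of the circumcircles of $F_1,F_2,F_3$. The circles of $F_i$ and $F_j$ meet exactly in $b_k$ and $c_k$. Hence $M\in\{b_k,c_k\}$ for each $k$. This is impossible, since these three pairs are disjoint.

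**Corollary 4.3.** *For every $d\ge3$, the smallest number of facets of a non-inscribable $d$-polytope is $d+4$. Equivalently, the smallest number of vertices of a non-circumscribable $d$-polytope is $d+4$.*

*Proof.* The lower bound is Theorem 2.4. The $(d-3)$-fold pyramid over the polytope of Example 4.2 has $d+4$ facets and a non-inscribable face, so it is not inscribable. ∎

**Remark 4.4.** A tetrahedron stacked on all four facets has eight vertices and is not inscribable [Ste28, GZ13]. Its iterated pyramids are non-inscribable $d$-polytopes with $d+5$ vertices. Together with Theorem 3.1, this shows that for $d\ge3$ the smallest number of vertices of a non-inscribable $d$-polytope is $d+4$ or $d+5$. Our method does not decide between the two. By Example 4.1, a positive result for $d+4$ vertices would have to change the realization by more than a projective transformation.
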